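\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\Sbar}{\overline{\mathcal S}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\title[Non-projectedness of super Torelli spaces]
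{Super Torelli spaces are non-projected in every genus $g\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq3$ and every spin structure, we prove that the primary
obstruction of supermoduli space stays nonzero on the Torelli cover.
Thus there is no holomorphic projection, even one that depends on a
homology basis. The class already survives on the cover attached to a
disc-pushing subgroup of the mapping class group, while every finitely
generated subgroup of infinite index in that group gives a split cover.
We also determine which covers are projected among those attached to
stabilisers of multicurves and to Torelli groups of finite Galois covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Super Teichm\"uller space is split, because Teichm\"uller space is Stein.
Its quotient, supermoduli space, is not even projected once the genus is
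at least three. The obstruction is therefore created by the mapping class
group, and one may ask how much of that group is needed to create it.
We show that a small subgroup suffices, and that it can be chosen to act
trivially on homology.

Let $S$ be a closed oriented surface of genus $g\geq3$, with mapping class
group $\Mod(S)$ and Teichm\"uller space $\cT_g$. Let $\xi$ be a spin
structure on $S$ of parity $\eps$. We write $\M_g^\eps$ for the analytic
moduli superstack of smooth unpunctured super Riemann surfaces of that
parity, and $\cS_g^\eps$ for its reduction. For a subgroup
$\Gamma\subset\Mod(S)$, the stabiliser $\Gamma_\xi$ of $\xi$ has finite
index in $\Gamma$. It defines a connected covering space
$$
 \M_{\Gamma,\xi}\longrightarrow\M_g^\eps,
$$
whose reduction $\cS_{\Gamma,\xi}$ has coarse space $\cT_g/\Gamma_\xi$.
The trivial group gives the components of super Teichm\"uller space
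(see \cite{Ott} for a recent treatment). The Torelli group $\cI_g$ gives
the components of \emph{super Torelli space}, which parametrises super
Riemann surfaces with a symplectic homology basis. If $\M_{\Gamma,\xi}$ is
projected, that is, if it retracts holomorphically onto its reduction,
then the primary obstruction
$$
 \omega_2(\M_{\Gamma,\xi})\in
 H^1\bigl(\cS_{\Gamma,\xi},\,T_+\otimes\textstyle\bigwedge^2T_-^\vee\bigr)
$$
is zero.

Let $\Sigma\subset S$ be a subsurface of genus $h$, $2\leq h\leq g-1$, with
one boundary circle, and let $\widehat\Sigma$ be obtained by capping it
with a disc. The \emph{pushing group} of $\Sigma$ is
$$
 P_\Sigma=\ker\bigl(\Mod(\Sigma,\partial\Sigma)\to\Mod(\widehat\Sigma)\bigr)
 \subset\Mod(S).
$$
It is the fundamental group of the unit tangent bundle of $\widehat\Sigma$
\cite[Section~4.2]{FM}. It lies in $\cI_g$, because
$H_1(\Sigma)=H_1(\widehat\Sigma)$.

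\begin{theorem}[Main theorem]\label{thm:main}
Let $g\geq3$, let $\xi$ be a spin structure of either parity, and let
$\Gamma\subset\Mod(S)$ contain a finite-index subgroup of a pushing group.
Then
$$
 \omega_2(\M_{\Gamma,\xi})\neq0.
$$
In particular, every component of super Torelli space is non-projected,
and hence non-split.
\end{theorem}

For $\Gamma=\Mod(S)$, nonvanishing is due to Donagi and Witten when
$g\geq5$ \cite{DW}, to Donagi and Noja for the even component in genus four
\cite{DN}, and to Corr\^ea, Donagi and Noja for all $g\geq3$ and both
parities \cite{CDN}. Compactified and punctured variants are treated in
\cite{CN,DO,Wang}. Theorem~\ref{thm:main} contains the main theorem of
\cite{CDN}, including its algebraic part, since an algebraic class with
nonzero analytification is nonzero. Our proof does not use that theorem.

Nonvanishing passes to finite covers by a trace argument, but in general
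it does not pass to infinite covers. Nor do the earlier proofs apply to
Torelli space as they stand. Those of \cite{DW,DN} use compact curves in
the moduli space, and Torelli space contains none. That of \cite{CDN} is
algebraic, and reaches the holomorphic category through a projective
compactification.

Our second result shows that the hypothesis of Theorem~\ref{thm:main} is
sharp in three natural families of subgroups. For a connected finite
unramified Galois cover $p:\widetilde S\to S$, let $\cI(p)$ be the group of
mapping classes of $S$ that have a lift acting trivially on
$H_1(\widetilde S,\Z)$.

\begin{theorem}[Classification in three families]\label{thm:classification}
Let $g\geq3$, let $\xi$ be any spin structure, and let $\Gamma$ be
\begin{enumerate}[\upshape(a)]
\item a finitely generated subgroup of a pushing group $P_\Sigma$, or
\item the group $\cI(p)$ of a finite Galois cover $p$, or
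\item the stabiliser of a possibly empty multicurve $\mu\subset S$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\cT_g/\Gamma$ is Stein;
\item $\M_{\Gamma,\xi}$ is split;
\item $\M_{\Gamma,\xi}$ is projected;
\item $\omega_2(\M_{\Gamma,\xi})=0$;
\item $\Gamma$ contains no finite-index subgroup of a pushing group.
\end{enumerate}
In case \textup{(a)} they hold exactly when $\Gamma$ has infinite index in
$P_\Sigma$. In case \textup{(b)} they hold exactly when $p$ is nontrivial
over every one-holed torus in $S$. In case \textup{(c)} they hold exactly
when all components of $S\setminus\mu$ have genus at most one.
\end{theorem}

Case (a) says that, up to finite index, a pushing group is minimal among
the finitely generated groups that obstruct a projection. By (b), marking
the homology of a cyclic cover never removes the obstruction, whereas
marking the homology of the $H_1(S,\Z/2)$-cover gives a split space. In
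(c), the empty multicurve corresponds to supermoduli space itself.
The implications (i)$\Rightarrow\cdots\Rightarrow$(v) hold for every
$\Gamma$. We do not know whether (iii) implies (i) for every $\Gamma$.

To prove Theorem~\ref{thm:main}, we join a fixed curve $C$ of genus $h$ to
a fixed pointed curve, and let the node run over $C$. The idea of placing
the pointed test family of \cite{DW} in the boundary in this way comes from
\cite{CN,CDN}, where the second curve is elliptic. From
\cite[Section~5]{CDN} we also take the exclusion of poles by their leading
coefficient, with a nonsplit extension handling order one. We add three
things. We detect the class for an arbitrary spin structure on $C$, as we
must, because $\Sigma$ and $\xi$ are prescribed. We use that the curves $C$
sweep out the boundary divisor, so no formal deformation of the test family
is needed. Finally, we exclude essential singularities by a local estimate
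in place of GAGA. The whole argument then takes place in a punctured
neighbourhood of $C$, whose monodromy lies in $P_\Sigma$.

The split covers in Theorem~\ref{thm:classification} come from ordinary
complex geometry. In case (b) we use that a suitable Galois cover turns
separating nodes into nonseparating ones, a fact familiar from Prym and
nonabelian level structures \cite{Looijenga,BP}. In cases (a) and (c) we use
coordinates coming from Kleinian groups, in the tradition of the results of
Hejhal and Kra--Maskit on holomorphic convexity of deformation spaces
\cite{Hejhal,KM}. For Stein manifolds attached to subgroups generated by
powers of Dehn twists, see \cite{EF}.

In superstring perturbation theory, the genus-two projection of D'Hoker and
Phong \cite{DHP} is built from the super period matrix, which is a function
on the Torelli cover. One could hope to obtain a projection in higher genus
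by keeping the homology basis and giving up modular invariance.
Theorem~\ref{thm:main} rules this out.

\medskip

Section~\ref{sec:covers} collects general facts about covers.
Section~\ref{sec:boundary} contains the calculations on $C$, and
Section~\ref{sec:nonvanishing} proves Theorem~\ref{thm:main}.
Section~\ref{sec:Stein} constructs the Stein quotients, and
Section~\ref{sec:classification} deduces Theorem~\ref{thm:classification}.

\section{Primary classes on covering spaces}\label{sec:covers}

We first recall how primary classes behave under morphisms, and then treat
finite covers and Stein covers.

\subsection{Conventions and functoriality}

All spaces, stacks and bundles are complex analytic. For a smooth
Deligne--Mumford superstack $\mathfrak X$, we write $T_\pm\mathfrak X$ for
the even and odd tangent bundles on $\mathfrak X_{\rm red}$. The class
$\omega_2(\mathfrak X)$ is represented by the terms of odd degree two in the
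even transition functions. For a morphism $f:\mathfrak Y\to\mathfrak X$ one
has
\begin{equation}\label{eq:functoriality}
 df_+\circ\omega_2(\mathfrak Y)
 =f_{\rm red}^*\omega_2(\mathfrak X)\circ\textstyle\bigwedge^2df_-
\end{equation}
in $H^1(\mathfrak Y_{\rm red},f_{\rm red}^*T_+\mathfrak X\otimes
\bigwedge^2T_-^\vee\mathfrak Y)$; see \cite[Corollary~2.12]{DW} and
\cite[Section~2.1]{CDN}. In particular, $\omega_2$ commutes with \'etale
pullback.

The stack $\cS_g^\eps$ is a $\boldsymbol\mu_2$-gerbe over
$[\cT_g/\Mod(S)_\xi]$. By definition, $\cS_{\Gamma,\xi}$ is the pullback of
this gerbe to $[\cT_g/\Gamma_\xi]$, and the structure sheaf of
$\M_{\Gamma,\xi}$ is the inverse image of that of $\M_g^\eps$.

\subsection{Finite covers and Stein covers}

\begin{lemma}[Change of cover]\label{lem:covers}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Pullback along a finite unramified cover is injective on the first
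cohomology of any vector bundle.
\item If $\cT_g/\Gamma$ is Stein and $\Gamma'\cap\Gamma$ has finite index in
$\Gamma'$, then $\cT_g/\Gamma'$ is Stein.
\item If $\cT_g/\Gamma$ is Stein, then $\M_{\Gamma,\xi}$ is split for every
$\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the trace divided by the degree is a left inverse to pullback.

The Stein property passes in both directions along finite surjective maps.
In (ii) we may therefore pass to finite-index subgroups, and assume that
$\Gamma$ is torsion-free and contains $\Gamma'$. An unramified cover of a
Stein manifold is Stein \cite{Stein}.

In (iii), the coarse space of $\cS_{\Gamma,\xi}$ is Stein by (ii).
Pushforward to the coarse space is locally the functor of invariants of a
finite group, so it is exact and preserves coherence. By Cartan's
Theorem~B, every vector bundle on $\cS_{\Gamma,\xi}$ has zero first
cohomology. The successive obstructions to splitting lie in the first
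cohomology of the bundles $T_\pm\otimes\bigwedge^kT_-^\vee$, $k\geq2$; see
\cite{Green} and \cite[Section~2.2]{DW}. Hence they all vanish.
\end{proof}

\section{The primary class along a boundary curve}\label{sec:boundary}

We now study a compact curve in the boundary of stable supermoduli. We show
that the primary class is nonzero on it, and that its coefficient bundle has
no sections there after twisting by a positive power of the normal bundle.

\subsection{The moving point}

Let $(C,L)$ be any spin curve of genus $h\geq2$, and put
$$
 V=H^0(C,L^3)=H^1(C,L^{-1})^\vee,\qquad W=H^1(C,T_C).
$$
Thus $\dim V=2h-2\geq2$. The moduli superstack $\M_{h,1}$ with one
Neveu--Schwarz marking is the universal curve over $\M_h$
\cite[Section~3.3]{DW}. Let $\cV$ and $\cW$ be the pullbacks of
$T_-^\vee\M_{h,1}$ and $T_+\M_{h,1}$ to $C$ under $q\mapsto(C,L,q)$.
Forgetting the marking gives exact sequences
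\begin{align}
 0\longrightarrow V\otimes\cO_C\longrightarrow{}&\cV\longrightarrow L
   \longrightarrow0,\label{eq:V}\\
 0\longrightarrow T_C\longrightarrow{}&\cW\longrightarrow W\otimes\cO_C
   \longrightarrow0.\label{eq:W}
\end{align}

Take a chart of $\M_h$ centred at $(C,L)$ and set its even coordinates equal
to zero. Let $\mathfrak C$ be the total space of the resulting family over
$\operatorname{Spec}\bigwedge V$. It is a supermanifold mapping to
$\M_{h,1}$, with reduction $C$ and odd cotangent bundle $\cV$.

For $0\neq\eta\in V^\vee$, the part of $\mathfrak C$ over the odd line
spanned by $\eta$ is the test family $X_\eta$ of \cite[Section~3.5]{DW}.
Its odd cotangent bundle $\cF_\eta$ is the pushout of \eqref{eq:V} along
$\eta:V\to\C$. We recall the calculation made there, which holds for every
$L$. Let $s$ be the coordinate on the odd line, and let $g_{ij}$ represent
$\eta$ in superconformal charts $(x\mid\theta)$. The transition maps of
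$X_\eta$ are those of the split curve composed with
$$
 1-s\,g_{ij}(x)(\partial_\theta-\theta\partial_x).
$$
The term in $\partial_\theta$ gives the extension class of $\cF_\eta$, and
the term in $\partial_x$ gives the primary class. Hence, with signs
independent of $\eta$,
\begin{equation}\label{eq:DW}
 [\cF_\eta]=\pm\eta\in H^1(C,L^{-1}),\qquad
 \omega_2(X_\eta)=\pm\eta\in H^1(C,T_C\otimes L).
\end{equation}
By the first equality, the class of \eqref{eq:V} in $V\otimes V^\vee$ is
the identity up to sign; compare \cite[Section~4]{DWAtiyah}.

\begin{lemma}[Sections of the exterior square]\label{lem:sections}
Let $V'$ be a finite-dimensional vector space, and put $V_0=V\oplus V'$ and
$\cV_0=\cV\oplus(V'\otimes\cO_C)$. Then
$$
 H^0\bigl(C,\textstyle\bigwedge^2\cV_0\bigr)=\bigwedge^2V_0,\qquad
 H^0\bigl(C,\bigwedge^2\cV_0\otimes L^{-m}\bigr)=0\quad(m\geq1).
$$
\end{lemma}

\begin{proof}
For $m\geq0$, sequence \eqref{eq:V} gives
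$$
 0\longrightarrow\textstyle\bigwedge^2V_0\otimes L^{-m}\longrightarrow
 \bigwedge^2\cV_0\otimes L^{-m}\longrightarrow V_0\otimes L^{1-m}
 \longrightarrow0.
$$
It suffices to show that the connecting map $\partial$ is injective. By
Serre duality and the description of the class of \eqref{eq:V}, this map is
$$
 \partial:V_0\otimes H^0(L^{1-m})\longrightarrow
 \Hom\bigl(H^0(L^{2+m}),\textstyle\bigwedge^2V_0\bigr),\qquad
 \partial(u\otimes\nu)(\alpha)=\pm\,u\wedge\nu\alpha.
$$
For $m\geq2$ its source is zero. For $m=1$, an element $u$ of the kernel
satisfies $u\wedge v=0$ for all $v\in V$, so $u=0$ because $\dim V\geq2$.

For $m=0$, let $\nu_1,\dots,\nu_k$ be a basis of $H^0(L)$, and suppose that
$\sum u_j\otimes\nu_j$ lies in the kernel. For every nonzero
$\alpha\in H^0(K_C)$, the vectors $\nu_j\alpha$ are independent and
$\sum u_j\wedge\nu_j\alpha=0$. Cartan's lemma gives
$u_j\in\alpha H^0(L)\subset V$. Thus $u_j$ vanishes at all zeros of $\alpha$.
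Since $h\geq2$, every point of $C$ is a zero of some such $\alpha$, and so
$u_j=0$.
\end{proof}

\begin{lemma}[The moving-point class]\label{lem:moving}
The image of $\omega_2(\mathfrak C)$ in
$H^1(C,\cW\otimes\bigwedge^2\cV)$ is nonzero.
\end{lemma}

\begin{proof}
Suppose that it is zero. Then $\omega_2(\mathfrak C)$ lies in the image of
the connecting map
$$
 W\otimes H^0\bigl(\textstyle\bigwedge^2\cV\bigr)\longrightarrow
 H^1\bigl(T_C\otimes\bigwedge^2\cV\bigr)
$$
obtained from \eqref{eq:W}. By Lemma~\ref{lem:sections} with $V'=0$, every
section of $\bigwedge^2\cV$ lies in the subbundle
$\bigwedge^2V\otimes\cO_C$. By naturality of the connecting map,
$\omega_2(\mathfrak C)$ comes from $H^1(T_C\otimes\bigwedge^2V)$.

Choose $\eta\neq0$. By \eqref{eq:functoriality}, the map
$\bigwedge^2\cV\to\bigwedge^2\cF_\eta$ sends $\omega_2(\mathfrak C)$ to
$\omega_2(X_\eta)$. It kills $\bigwedge^2V$, because $V\otimes\cO_C$ maps to
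a line subbundle of $\cF_\eta$. Hence $\omega_2(X_\eta)=0$, contrary to
\eqref{eq:DW}.
\end{proof}

\subsection{The boundary bundles}\label{subsec:boundary}

Let $2\leq h\leq g-1$. We use the following results of Felder, Kazhdan and
Polishchuk \cite[Theorem~A, Sections~7 and~9.1]{FKP}. Stable supercurves
of genus $g$ form a smooth Deligne--Mumford superstack $\Mbar_g$, whose
reduction $\Sbar_g$ parametrises stable spin curves. The gluing map
$$
 \M_{h,1}\times\M_{g-h,1}\longrightarrow\Mbar_g
$$
is locally an isomorphism onto the boundary divisor, which is smooth along
its image. At the curve obtained from $(C,L,q)$ and $(C',L',q')$, the normal
bundle $N$ of this divisor is naturally $L_q^{-1}\otimes(L'_{q'})^{-1}$.

Fix $(C,L)$ and $(C',L',q')$, with arbitrary spin structures. Varying $q$
gives a map $i:C\to\Sbar_g$ with $i^*N\simeq L^{-1}$. Put
$$
 F=T_+\Mbar_g\otimes\textstyle\bigwedge^2T_-^\vee\Mbar_g.
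$$

\begin{proposition}[Restriction to the boundary curve]\label{prop:curve}
One has $i^*\omega_2(\Mbar_g)\neq0$ in $H^1(C,i^*F)$, and
$H^0(C,i^*(F\otimes N^m))=0$ for all $m\geq1$.
\end{proposition}

\begin{proof}
Let $V'$ and $W'$ be the odd cotangent and even tangent spaces of
$\M_{g-h,1}$ at $(C',L',q')$. As in \cite[Proposition~3.3]{CDN}, consider
the automorphism acting by $1$ on $L$ and by $-1$ on $L'$. It acts trivially
on the even tangent bundle of the boundary and by $-1$ on $N$. Its
eigenbundles therefore split the normal sequence, and we obtain
$$
 i^*T_+\Mbar_g\simeq\cW\oplus(W'\otimes\cO_C)\oplus L^{-1},\qquad
 i^*T_-^\vee\Mbar_g\simeq\cV\oplus(V'\otimes\cO_C)=\cV_0.
$$

Gluing the fixed curve $(C',L',q')$ defines a map $\mathfrak C\to\Mbar_g$
with reduction $i$. For this map, the left side of \eqref{eq:functoriality}
is the image of the class of Lemma~\ref{lem:moving} under the inclusion of
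the direct summand $\cW$. It is nonzero, so $i^*\omega_2(\Mbar_g)\neq0$.

By \eqref{eq:W}, the bundle $i^*T_+\Mbar_g$ has a filtration whose quotients
are line bundles $L^{-j}$ with $0\leq j\leq2$. Hence $i^*(F\otimes N^m)$ has
a filtration with quotients $\bigwedge^2\cV_0\otimes L^{-m-j}$. For $m\geq1$
these have no sections, by Lemma~\ref{lem:sections}.
\end{proof}

\section{Holomorphic nonvanishing near the boundary}\label{sec:nonvanishing}

Proposition~\ref{prop:curve} concerns singular curves. To pass to smooth
curves, we must show that a trivialisation of the primary class off the
boundary would extend across it. We first exclude essential singularities
and then poles.

\subsection{Exclusion of essential singularities}

The next lemma is an instance of the classical principle that
pseudoconcavity forces moderate growth. We give a direct proof.

\begin{lemma}[Automatic meromorphy]\label{lem:meromorphic}
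Let $D$ be a smooth closed hypersurface in a complex manifold $Y$. Let
$\pi:D\to B$ be a proper holomorphic submersion onto a ball $B\subset\C^d$,
whose fibres are connected curves on which $\cO_Y(D)$ has negative degree.
If $E$ is a vector bundle on $Y$, then every holomorphic section $s$ of $E$
over $Y\setminus D$ is meromorphic along $D$.
\end{lemma}

\begin{proof}
Fix a fibre $C$. After translating $B$, we may assume $C=\pi^{-1}(0)$.
Choose a Hermitian metric on $E$, and one on $\cO_Y(D)$ whose restriction to
$C$ has negative curvature. Let $r:Y\to[0,\infty)$ be the norm of the
canonical section of $\cO_Y(D)$. Extend $\pi$ to a smooth map
$\beta:Y\to\C^d$. Then $C=\{r=0,\ \beta=0\}$.

We claim that there are a compact set $K\subset Y$, an open neighbourhood
$U\subset K$ of $C$, and constants $a,A>1$ with the following property.
Every $y\in U\setminus D$ has a \emph{successor} $y'\in K\setminus D$ such
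that
\begin{equation}\label{eq:successor}
 r(y')\geq a\,r(y),\qquad |\beta(y')-\beta(y)|\leq A\,r(y),\qquad
 \|s(y)\|\leq A\,\|s(y')\|.
\end{equation}
Since $C$ is compact, it suffices to prove this near one point of $C$.
Trivialise $E$ there, and choose coordinates $(z,b,t)$ with $D=\{t=0\}$ and
$b|_D=\pi$. Then $\beta=b+O(|t|)$ and $r=|t|e^{\psi}$, where $\psi$ is smooth
and $\psi_{z\bar z}>0$ near the chosen point. For $y=(z_0,b_0,t_0)$ with
$t_0\neq0$, consider the holomorphic disc
$$
 \varphi(\zeta)=\bigl(z_0+\zeta,\ b_0,\
 t_0\exp(-2\psi_z\zeta-\psi_{zz}\zeta^2)\bigr),\qquad|\zeta|\leq\delta,
$$
where derivatives of $\psi$ are evaluated at $(z_0,b_0,0)$. It has centre
$y$ and avoids $D$. For $|\zeta|=\delta$, Taylor's formula gives
$$
 \log r(\varphi(\zeta))-\log r(y)
 =\psi_{z\bar z}\,\delta^2+O(\delta^3)+O(|t_0|).
$$
Fix $\delta$ small, and then require $|t_0|$ to be small. The first two
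inequalities in \eqref{eq:successor} then hold at every boundary point of the
disc, with uniform constants. By the maximum principle, the third holds at
some boundary point. This proves the claim.

Choose $\epsilon_0>0$ with
$K\cap\{r\leq\epsilon_0,\ |\beta|\leq\epsilon_0\}\subset U$, and
$\epsilon>0$ with $\epsilon\bigl(1+Aa/(a-1)\bigr)\leq\epsilon_0$. Start from
$y_0\in K\setminus D$ with $r(y_0)<\epsilon$ and $|\beta(y_0)|<\epsilon$.
Suppose that successors $y_1,\dots,y_k$ have been chosen and that
$r(y_k)<\epsilon$. The first inequality in \eqref{eq:successor} gives
$\sum_{j\leq k}r(y_j)<\epsilon a/(a-1)$, and the second then gives
$|\beta(y_k)|\leq\epsilon_0$. Thus $y_k\in U$, and it has a successor.

We can therefore continue up to the first index $k$ with
$r(y_k)\geq\epsilon$. This index satisfies $a^{k-1}r(y_0)<\epsilon$. Let $M$
be the maximum of $\|s\|$ on the compact set $K\cap\{r\geq\epsilon\}$. Then
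$$
 \|s(y_0)\|\leq A^kM\leq AM\bigl(\epsilon/r(y_0)\bigr)^{\log A/\log a}.
$$
By Riemann's extension theorem, $s$ is meromorphic in a neighbourhood of $C$.
\end{proof}

\subsection{Removal of poles}\label{subsec:poles}

Keep the notation of Section~\ref{subsec:boundary}. Let $B$ be a small ball
forming a chart of the moduli stack of pairs
$\bigl((C,L),(C',L',q')\bigr)$, and let $\pi:D\to B$ be the family of the
curves $C$. Gluing gives an immersion $D\to\Sbar_g$ which is locally an
isomorphism onto the boundary.

Choose a Riemannian metric on the orbifold $\Sbar_g$. After shrinking $B$,
the normal exponential map is a local diffeomorphism on a disc bundle
$Y\to D$ of small radius, and the inverse image of the boundary is the zero
section $D$. Give $Y$ the pulled-back complex structure. We obtain a complex
manifold with an \'etale map
$$
 e:Y\longrightarrow\Sbar_g,
$$
such that $Y\setminus D$ parametrises smooth curves and $\cO_Y(D)|_D=N$.

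\begin{proposition}[Survival off the boundary]\label{prop:punctured}
The restriction of $e^*\omega_2(\Mbar_g)$ to $Y\setminus D$ is nonzero.
\end{proposition}

\begin{proof}
Represent the class by an extension $0\to e^*F\to E\to\cO_Y\to0$. If its
restriction vanishes, there is a section $s$ of $E$ over $Y\setminus D$ that
maps to $1$. The normal bundle has degree $1-h<0$ on the fibres of $\pi$, so
$s$ is meromorphic by Lemma~\ref{lem:meromorphic}. Since $D$ is connected,
there is a least $m\geq0$ such that $s$ is a section of $E(mD)$.

Suppose that $m\geq1$. Then $s$ restricts to a nonzero section of
$E\otimes N^m$ on $D$. Its image in $N^m$ is zero, because the function $1$
has no pole. It is thus a nonzero section of $e^*F\otimes N^m$ on $D$. But by
Proposition~\ref{prop:curve}, such a section vanishes on every fibre of
$\pi$.

Hence $m=0$, and $s$ splits the extension on all of $Y$. Restricting to a
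fibre of $\pi$ contradicts the first assertion of
Proposition~\ref{prop:curve}.
\end{proof}

\subsection{Monodromy and nonvanishing on covers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Gamma\cap P_\Sigma$ has finite index in $P_\Sigma$. Carry out
the construction of Section~\ref{subsec:poles} with $h$ the genus of
$\Sigma$, choosing $L$ and $L'$ to have the parities of $\xi$ on $\Sigma$ and
on its complement. On a surface with one boundary circle, the mapping class
group is transitive on spin structures of a given parity. We may therefore
identify a fibre over $Y\setminus D$ with $(S,\xi)$, in such a way that
$\partial\Sigma$ is the vanishing cycle and $\Sigma$ degenerates to $C$.

The monodromy of a loop in $Y\setminus D$ preserves $\xi$ and $\Sigma$. On
the two pointed surfaces obtained by collapsing $\partial\Sigma$, it induces
the monodromy of the projected loop in $D$. Since $B$ is contractible, this
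is a point-push on $C$ and the identity on $(C',q')$. The monodromy thus
agrees with an element of $P_\Sigma$ up to a power of the Dehn twist about
$\partial\Sigma$. That twist also belongs to $P_\Sigma$, so the whole
monodromy group lies in $P_\Sigma$.

The loops with monodromy in $\Gamma_\xi$ consequently form a subgroup of
finite index. On the corresponding finite cover $Y'\to Y\setminus D$, the map
to $\cS_g^\eps$ lifts to $\cS_{\Gamma,\xi}$. The pullback of
$\omega_2(\M_{\Gamma,\xi})$ to $Y'$ is the pullback of the class in
Proposition~\ref{prop:punctured}. It is nonzero by
Lemma~\ref{lem:covers}(i), and hence $\omega_2(\M_{\Gamma,\xi})\neq0$. The
last assertion follows from $P_\Sigma\subset\cI_g$.
\end{proof}

\section{Stein quotients of Teichm\"uller space}\label{sec:Stein}

We turn to the split covers. By Lemma~\ref{lem:covers}(iii), it is enough to
show that certain quotients of $\cT_g$ are Stein. We do this by mapping them
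to Stein manifolds, either finitely or locally biholomorphically.

\subsection{Periods of a Galois cover}

\begin{proposition}[Properness of the period map]\label{prop:Galois}
If the Galois cover $p:\widetilde S\to S$ is nontrivial over every one-holed
torus in $S$, then $\cT_g/\cI(p)$ is Stein.
\end{proposition}

\begin{proof}
We first show that every essential simple closed curve $\gamma\subset S$ has
a preimage component that is nonzero in homology. If $\gamma$ is
nonseparating, any component will do, since it maps to a nonzero multiple of
$[\gamma]$. Suppose that $\gamma$ separates $S$ into $\Sigma_1$ and
$\Sigma_2$. Let $G_0\subset G_1,G_2$ be the images of the fundamental groups
of $\gamma,\Sigma_1,\Sigma_2$ in the Galois group. If $G_j=G_0$, then $G_j$
is cyclic. As $\gamma$ is a product of commutators in $\pi_1(\Sigma_j)$, this
forces $G_j=1$. That is impossible, because $\Sigma_j$ contains a one-holed
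torus. Hence each vertex of the dual graph of $p^{-1}(\gamma)$ has valence
$[G_j:G_0]\geq2$. The graph contains a cycle, so some component of
$p^{-1}(\gamma)$ is nonseparating.

Let $\tau:\cT_g\to\mathfrak H$ be the period map of the cover, with values in
the Siegel space of $H_1(\widetilde S,\Z)$. It descends to $\cT_g/\cI(p)$.
The point $\tau(x)$ determines the Hodge structure on the subspace
$H^1(S)\subset H^1(\widetilde S)$. By Torelli's theorem, each fibre of $\tau$
lies in one $\Mod(S)$-orbit. The descended map therefore has discrete fibres.

To prove that it is proper, take $x_n\in\cT_g$ such that $\tau(x_n)$
converges. The Hodge norms of the nonzero classes in $H_1(\widetilde S,\Z)$
then have a positive lower bound independent of $n$. On the other hand, the
core of an annulus of modulus $M$ has Hodge norm at most $M^{-1/2}$, by the
Cauchy--Schwarz inequality. The collar lemma and the first paragraph now
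show that the hyperbolic systoles of the $x_n$ are bounded below.

The mapping classes that lift to $\widetilde S$ form a subgroup of finite
index. By Mumford's compactness theorem, after passing to a subsequence,
there are such classes $f_n$ for which $f_nx_n$ converges. If $M_n$ is the
symplectic matrix of a lift of $f_n$, then both $\tau(x_n)$ and
$M_n\tau(x_n)=\tau(f_nx_n)$ converge. By proper discontinuity we may assume
that $M_n$ is constant. Then $f_1^{-1}f_n\in\cI(p)$, so $x_n$ converges in
$\cT_g/\cI(p)$.

Thus $\cT_g/\cI(p)$ is finite over the Stein manifold $\mathfrak H$, and so
is Stein.
\end{proof}

\subsection{Riemann domains and uniformisation}

\begin{lemma}[A criterion for the Stein property]\label{lem:Levi}
Let $\Gamma\subset\Mod(S)$ be torsion-free. Suppose that there is a
$\Gamma$-invariant, locally injective holomorphic map $\Phi:\cT_g\to A$ to a
Stein manifold of dimension $3g-3$. Then $\cT_g/\Gamma$ is Stein.
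\end{lemma}

\begin{proof}
Since the dimensions agree, $\Phi$ is locally biholomorphic. Let $U\subset A$
be a coordinate ball. As $\cT_g$ is Stein, so is $\Phi^{-1}(U)$. Hence
$-\log d$ is plurisubharmonic on it, where $d$ is the boundary distance of
this Riemann domain over $\C^{3g-3}$. Balls are simply connected, so boundary
distance is unchanged by passing to a covering space. Thus $-\log d$ is also
plurisubharmonic on $\Phi^{-1}(U)/\Gamma$, which is Stein by Oka's theorem.
Finally, a locally Stein unramified domain over a Stein manifold is Stein
\cite{DG}.
\end{proof}

We construct such maps by uniformisation. Let $M$ be the compression body
obtained from $S\times[0,1]$ by attaching two-handles along a multicurve in
$S\times\{0\}$ and filling boundary spheres with balls. Call the boundary
components other than $S\times\{1\}$ \emph{inner}, and fix a complex structure
on each inner component of genus at least two. We use the following form of
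the deformation theory of Ahlfors, Bers, Kra, Marden and Maskit; see
\cite{Bers,Marden} and \cite[Chapter~7]{CM}.
\begin{enumerate}[(U1)]
\item Each $x\in\cT_g$ determines a geometrically finite hyperbolic structure
on the interior of $M$, unique up to isotopy, whose cusps are the boundary
tori and whose conformal boundary consists of $x$ and the fixed structures.
Denote its holonomy by $\rho_x:\pi_1(M)\to\operatorname{PSL}_2(\C)$.
\item The representations $\rho_x$ are quasiconformally conjugate to one
another and depend holomorphically on $x$. The map from $x$ to the conjugacy
class of $\rho_x$ is locally injective.
\item Suppose that $f\in\Mod(S)$ extends to a homeomorphism of $M$ which is
the identity on the inner components of genus at least two. Then, by
uniqueness, $\rho_{fx}$ is conjugate to $\rho_x\circ f_*^{-1}$.
\end{enumerate}

\subsection{Stabilisers of multicurves}

\begin{proposition}[Pieces of genus at most one]\label{prop:multicurve}
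Let $\Gamma$ be the stabiliser of a multicurve $\mu$. If all components of
$S\setminus\mu$ have genus at most one, then $\cT_g/\Gamma$ is Stein.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:covers}(ii), we may delete curves from $\mu$ as long as the
hypothesis is preserved. If a planar component is adjacent to a different
component, delete a curve between them. If there is only one component and it
is planar, delete any curve. We may thus assume that every component $S_v$
has genus one. If $S_v$ has $n_v$ boundary circles, the Euler characteristic
gives $\sum n_v=2g-2$, so $\mu$ has $g-1$ curves. We may also replace $\Gamma$
by the subgroup that fixes each oriented curve of $\mu$ and acts trivially on
$H_1(S,\Z/3)$. This subgroup is torsion-free.

Let $M_{1,n}[3]$ be the moduli space of $n$-pointed curves of genus one with
level-three structure. It is smooth and affine of dimension $n$. Indeed,
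$M_{1,1}[3]$ is an affine curve, and forgetting the last point is a smooth
affine morphism for $n\geq2$. Each curve of $\mu$ corresponds to two marked
points, and the tensor product of the two tangent lines is a line bundle on
$\prod_vM_{1,n_v}[3]$. Let $A$ be the space of choices of a nonzero vector in
each of these $g-1$ lines. It is a smooth affine variety of dimension $3g-3$.

We now define $\Phi:\cT_g\to A$. Let $M$ be the compression body of $\mu$.
It is a union of thickened tori glued along discs. Hence $\pi_1(M)$ acts on a
tree, with vertex stabilisers $G_u\simeq\Z^2$, trivial edge stabilisers, and
quotient the dual graph of $\mu$. By (U1), $\rho_x(G_u)$ is a discrete
parabolic group of rank two. Let $c_u\in\PP^1$ be its fixed point. These
points are distinct: parabolic groups with the same fixed point commute,
while stabilisers of distinct vertices do not. Put
$$
 E_u=(\PP^1\setminus\{c_u\})/\rho_x(G_u).
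$$
If $u$ lies over $v$, the points $c_{u'}$ with $u'$ adjacent to $u$ give $n_v$
distinct labelled points of $E_u$. The marking of $S$ supplies a level
structure. For adjacent $u,u'$, choose a M\"obius coordinate $z$ with
$z(c_u)=0$ and $z(c_{u'})=\infty$, and set $w=1/z$. The vector
\begin{equation}\label{eq:plumbing}
 \partial_z\otimes\partial_w\in T_{c_u}\PP^1\otimes T_{c_{u'}}\PP^1
\end{equation}
does not depend on this choice. Its two factors are tangent to $E_{u'}$ and
$E_u$ at the relevant marked points. These data define $\Phi(x)$. The map
$\Phi$ is holomorphic by (U2). Every element of $\Gamma$ extends over $M$ and
preserves the discs, labels and level structures, so $\Phi$ is
$\Gamma$-invariant by (U3).

It remains to prove local injectivity. Consider the affine line
$\PP^1\setminus\{c_u\}$, together with its $G_u$-action and the points
$c_{u'}$ labelled by the neighbours of $u$. Such data are parametrised by a
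covering space of $M_{1,n_v}[3]$, so they are locally determined by $\Phi$.
Thus, if $x,x'$ lie in a small open set and $\Phi(x)=\Phi(x')$, there is for
each $u$ a unique M\"obius map $m_u$ carrying these data for $x$ to those for
$x'$. By uniqueness,
$$
 m_{\gamma u}=\rho_{x'}(\gamma)\,m_u\,\rho_x(\gamma)^{-1}
 \qquad(\gamma\in\pi_1(M)).
$$
For adjacent $u,u'$, the maps $m_u$ and $m_{u'}$ agree at $c_u$ and $c_{u'}$.
Because $\Phi(x)=\Phi(x')$, the map $dm_{u'}\otimes dm_u$ respects the vectors
\eqref{eq:plumbing}. So does $dm_u\otimes dm_u$, since these vectors are
canonical. Hence $m_u$ and $m_{u'}$ have the same derivative at $c_u$, and
they are equal. All the $m_u$ therefore coincide, and they conjugate $\rho_x$
to $\rho_{x'}$. By (U2), $\Phi$ is locally injective, and
Lemma~\ref{lem:Levi} applies.
\end{proof}

\subsection{Subgroups of a pushing group}

\begin{proposition}[Minimality]\label{prop:minimal}
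If $\Gamma\subset P_\Sigma$ is finitely generated and has infinite index, then
$\cT_g/\Gamma$ is Stein.
\end{proposition}

\begin{proof}
Put $\Pi=\pi_1(\widehat\Sigma)$. The group $P_\Sigma$ is torsion-free, and is
a central extension
$$
 1\longrightarrow\Z\longrightarrow P_\Sigma
 \overset{\ell}{\longrightarrow}\Pi\longrightarrow1
$$
with Euler number $2-2h\neq0$. It does not split over any finite-index
subgroup of $\Pi$. If $H=\ell(\Gamma)$ had finite index, then $\Gamma$ would
meet $\Z$ nontrivially and would itself have finite index. Thus $H$ is a
finitely generated subgroup of infinite index in $\Pi$.

Let $M$ be the boundary connected sum of $\widehat\Sigma\times[0,1]$ and a
handlebody of genus $k=g-h$, taken along a disc bounded by $\partial\Sigma$.
Then $\pi_1(M)$ is the free product of $\Pi$ and a free group on generators
$a_1,\dots,a_k$. An element $f\in P_\Sigma$ extends over
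$\widehat\Sigma\times[0,1]$ by the isotopy that pushes the disc, and over the
handlebody by the identity. This extension is the identity on the inner
boundary. On $\pi_1(M)$ it fixes $\Pi$ and conjugates all the $a_j$ by the
same element $\ell(f)^{\pm1}$.

Realise $M$ by the Klein combination of a Fuchsian group $\Pi$ acting on the
unit disc and a Schottky group whose defining circles lie in a small disc
inside it. This fixes the complex structure on the inner boundary. Each
$\rho_x$ is obtained by conjugating with a quasiconformal map that is
conformal outside the unit disc. We normalise this map to be $z+O(1/z)$ at
infinity. Then $\rho_x|_\Pi$ is the quasi-Fuchsian representation $\sigma_b$
attached to a point $b=b(x)$ of the Bers slice $\cT_h$, and $b$ depends
holomorphically on $x$.

Let $z_1,\dots,z_{2k}$ be the attracting and repelling fixed points of the
$\rho_x(a_j)$, and let $\lambda\in(\C^\times)^k$ be their multipliers. The
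tuple $(b,z_1,\dots,z_{2k},\lambda)$ is holomorphic in $x$ and determines
$\rho_x$. By (U3), an element of $\Gamma$ fixes $b$ and $\lambda$, and moves
all the $z_j$ by one element of $\sigma_b(H)$. Let $\Omega_b$ be the domain of
discontinuity of $\sigma_b(H)$. We have
\begin{equation}\label{eq:tuple}
 z_1\in\Omega_b\setminus\sigma_b(H)\infty,\qquad
 z_j\in\PP^1\setminus\{z_1\}\quad(j\geq2).
\end{equation}
Indeed, this holds for the Klein combination, where $z_1$ is inside the unit
disc and the orbit of $\infty$ is outside it, and it is preserved by
conjugation. Let $A$ be the quotient by $H$ of the space of all tuples
satisfying \eqref{eq:tuple}. It is a manifold of dimension $3h-3+3k=3g-3$.
By (U2), we obtain a locally injective, $\Gamma$-invariant holomorphic map
$\cT_g\to A$.

By Lemma~\ref{lem:Levi}, it remains to show that $A$ is Stein. The group
$\sigma_b(H)$ is a quasiconformal deformation of a finitely generated Fuchsian
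group of the second kind without parabolic or elliptic elements. The quotients
$\Omega_b/\sigma_b(H)$ thus form a holomorphic family of compact connected
Riemann surfaces $R\to\cT_h$. The point $\infty$ gives a section $Z$. For
large $n$, the bundle $\cO_R(nZ)$ is very ample on the fibres, and its direct
image is a vector bundle on the Stein manifold $\cT_h$. Finitely many global
generators of that bundle embed $R\setminus Z$ as a closed submanifold of some
$\cT_h\times\C^N$. Hence $R\setminus Z$ is Stein.

Finally, $A$ is the product of $(\C^\times)^k$ and an affine bundle of rank
$2k-1$ over $R\setminus Z$. An affine bundle over a Stein manifold has a
section, so it is a vector bundle and its total space is Stein.
\end{proof}

\section{Projectedness in the three families}\label{sec:classification}

We now combine Theorem~\ref{thm:main} with the Stein quotients of
Section~\ref{sec:Stein}.

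\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Lemma~\ref{lem:covers}(iii) gives (i)$\Rightarrow$(ii), the implications
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are general, and
Theorem~\ref{thm:main} gives (iv)$\Rightarrow$(v). In cases (a), (b) and (c),
the explicit condition in the statement implies (i), by
Propositions~\ref{prop:minimal}, \ref{prop:Galois} and~\ref{prop:multicurve}
respectively. It remains to show that (v) fails when the explicit condition
fails. In case (a) this is immediate.

In case (c), a component of genus at least two contains a subsurface $\Sigma$
of genus two with one boundary circle. Since $g\geq3$, the group $P_\Sigma$ is
a pushing group, and it fixes $\mu$.

In case (b), suppose that $p$ is trivial over a one-holed torus $\Sigma'$, and
let $\Sigma$ be the complementary subsurface. It has genus $g-1\geq2$. The
restriction of $p$ to $\Sigma$ extends to an unramified Galois cover
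$Q\to\widehat\Sigma$. The surface $\widetilde S$ is obtained from $Q$ by
replacing each lift of the capping disc with a copy of $\Sigma'$. Hence
$$
 H_1(\widetilde S)=H_1(Q)\oplus H_1(\Sigma')^{\oplus\deg p}.
$$
Let $f\in P_\Sigma$ push the disc along a loop in $\pi_1(Q)$. The pushing
isotopy lifts to $Q$, and ends at a map that is the identity on every lifted
disc. Extend this map by the identity on the copies of $\Sigma'$. The result
is a lift of $f$ that acts trivially on each summand above. Therefore $\cI(p)$
contains the finite-index subgroup $\ell^{-1}(\pi_1(Q))$ of $P_\Sigma$.
\end{proof}

\end{document}
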